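\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}

\title{Closing Open Shop exactly for many machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every sufficiently large number of machines, we find the exact load that forces a nonpreemptive open shop to have a schedule whose makespan is the maximum machine load.

Write $m$ for the number of machines, $M$ for the maximum machine load, and $K$ for the maximum length of an operation. Cherniavskii et al.\ (2026) proved that $M\ge 23Km$ is sufficient and announced the bound $6Km$. We show that $M\ge 2K(m-1)$ is sufficient once $m$ exceeds an absolute constant, and that the schedule can then be found in deterministic polynomial time. This equals the lower bound of Sevastyanov (1995).
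\end{abstract}

\section{Introduction}

In the open-shop problem $O\|C_{\max}$, each of $n$ jobs has to visit each of $m$ machines, in an order of our choice. The visit of job $j$ to machine $i$ is an \emph{operation}. It has length $p_{ij}\ge0$ and may not be interrupted. Two operations that share a job or a machine may not overlap. The aim is to minimize the \emph{makespan}, the time at which all work is done.

Put $M=\max_i\sum_j p_{ij}$ and $K=\max_{i,j}p_{ij}$. No schedule is shorter than $M$, and length $M$ is attainable whenever $M/K$ is large enough. For $m\ge3$, denote by $\eta(m)$ the smallest $\rho$ for which $M\ge\rho K$ guarantees a schedule of makespan $M$. The problem of finding this threshold originates with B\'ar\'any and Fiala~\cite{BF82} and appears as Open Problem~6 in Woeginger's survey~\cite{Woe18}.

\paragraph{Main result.}
We prove that there is an absolute constant $m_0$ such that
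\[
\eta(m)=2m-2\qquad\text{for all } m\ge m_0 .
\]
Our contribution is the upper bound (Theorem~\ref{th:main}), which comes with a deterministic polynomial-time algorithm. The constant $m_0$ given by the proof is very large and we have not computed it. For $m<m_0$ we claim no new bound.

The lower bound is due to Sevastyanov~\cite{Sev95} and is easy to check. Take one job whose operations all have length $1$, and $2m-3$ jobs whose operations all have length $q<1$. A schedule of makespan $M=1+(2m-3)q$ has no idle time. So the $m$ unit operations start at times $kq$ with $k\in\{0,\dots,2m-3\}$, and the values of $k$ differ pairwise by at least $2$. This is impossible, and $M/K\to2m-2$ as $q\to1$.

\paragraph{Previous load bounds.}
The closest earlier work is that of Cherniavskii, Koshelev, Kupavskii, Moiseev, Ozhegov, and Shekhovtsov~\cite{CKK26}, who gave the first linear upper bound.
\begin{center}
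\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}ll@{}}
\hline
Source & Upper bound on $\eta(m)$\\
\hline
B\'ar\'any, Fiala, Sevastyanov~\cite{BF82,Fia83,Sev92} & $O(m\log m)$\\
Sevastyanov~\cite{Sev95} & $m^2-1+\frac1{m-1}$\\
Cherniavskii et al.~\cite{CKK26} & $23m$\\
Announced without proof in~\cite{CKK26} & $6m$\\
This work, for $m\ge m_0$ & $2m-2$\\
\hline
\end{tabular}
\end{center}

\paragraph{Related algorithms.}
Gonzalez and Sahni~\cite{GS76} solved the two-machine problem and proved that the three-machine problem is NP-hard. For fixed $m$ there is an approximation scheme of Sevastyanov and Woeginger~\cite{SW98}. The multiplier $2m-2$ was known to be exact for \emph{proportionate} instances, in which $p_{ij}$ does not depend on $i$~\cite{Sev19}. Our theorem shows that, for large $m$, arbitrary lengths require no additional load.

\paragraph{Reaching the lower bound.}
Suppose that $M=2m-2$ and $K\le1$. A small number of jobs can be scheduled directly: cut the horizon into $m$ windows of lengths $1,2,\dots,2,1$ and give each operation of such a job its own window. This is the only step that needs the full value $2m-2$.

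Almost all other operations are divided into groups of nearly equal length. We fix the places that each group occupies on its machine, but postpone the choice of which operation takes which place. The time of a place is then known up to a small uncertainty. A rounding lemma completes the schedule, provided that a random choice would let every job claim every instant slightly less than once on average.

A random cyclic shift on each machine makes an operation claim a given instant with probability at most about $2/M$. Summed over $m$ machines, this just misses what we need. The factor $2$ arises only when the instant may fall on either side of the boundary between two places. We make this less likely by moving one operation across the schedule at random, which displaces the boundaries by more than their uncertainty. The uncertainty is measured relative to the differences between lengths on the machine, so the saving is a constant however small these differences are.

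Several ingredients are borrowed. Cells are used in~\cite{Fia83,CKK26}, cyclic shifts in~\cite{Sev95,Sev19}, and separate treatment of a few jobs in~\cite{SW98}. Grouping items of similar size is standard in bin packing~\cite{FL81}. Moving an extreme operation from one end of the schedule to the other is suggested by the algorithm of~\cite{GS76}. The sources of the rounding argument are given in Section~\ref{sec:rounding}.

\paragraph{Organization.}
In Section~\ref{sec:main} we derive the theorem from four lemmas. The two that concern rounding are proved in Section~\ref{sec:rounding}. The two that arrange the operations on the machines are proved in Section~\ref{sec:layouts}.

\section{Main Theorem}\label{sec:main}

\begin{theorem}\label{th:main}
There is an absolute constant $m_0$ such that every open shop with $m\ge m_0$ machines and $M\ge(2m-2)K$ has a schedule of makespan $M$. Such a schedule can be found in deterministic polynomial time.
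\end{theorem}

Throughout, $m$ is large, and asymptotic notation is uniform over instances. An operation occupies a half-open time interval. We set
\[
\Lambda=2\lceil\ln^2m\rceil,\qquad N=\Lambda^2 .
\]

\paragraph{Normalization.}
We may assume $K>0$. Rescale so that $M=2m-2$. All lengths are now at most $1$, so $M\le n$. As in~\cite{CKK26}, we lengthen operations, never beyond $1$, until every machine has load $M$. Next, as long as two jobs have only operations of length at most $1/2$, we merge them by adding their lengths on each machine. Afterwards $n\le2mM+1\le4m^2$. A schedule for the new instance gives one for the original instance, so we work with the new one.

\paragraph{Cells.}
A \emph{lane} is a set of $N$ operations of one machine. A \emph{stretch} $g$ is a nonempty collection of disjoint lanes of one machine, and it owns $N$ \emph{cells}. A \emph{filling} distributes the operations of every stretch among its cells, so that each cell gets one operation from each lane of its stretch. The length of a cell is the total length of its operations. Let $h_g$ be the average length of a cell of $g$, and define the \emph{spread} of $g$ by
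\[
\sigma_g=N\sum_{\text{lanes }\ell\text{ of }g}\Bigl(\max_{e\in\ell}p_e-\min_{e\in\ell}p_e\Bigr).
\]
The total length of any fixed set of cells of $g$ varies by at most $\sigma_g$ over all fillings. The total length of all cells of $g$ does not vary.

An operation is \emph{long} if its length exceeds $0.9$. On a machine with long operations, fix a longest and a shortest long operation and call them its \emph{pivots}. Let $D\le0.1$ be the difference of their lengths. This number depends on the machine.

\begin{lemma}[Stretches]\label{lem:stretches}
In polynomial time one can declare some jobs \emph{rigid} and some operations \emph{pinned}, and partition the unpinned operations into stretches, so that the following hold.
\begin{itemize}
\item[(a)] All pivots and all operations of rigid jobs are pinned. Each machine has at most $\sqrt m$ pinned operations, and each nonrigid job has $O(m^{7/8})$.
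\item[(b)] Every stretch has spread at most $10^{-3}$ and is of one of three kinds. A \emph{long} stretch is a single lane of long operations and has spread at most $D/100$. In a \emph{short} stretch, cells have length in $[0.4,0.9]$ under every filling. In a \emph{residual} stretch, cells have length at most $0.5$ under every filling. A machine has at most one residual stretch.
\item[(c)] The long stretches of a machine can be ordered so that no operation of an earlier stretch is longer than an operation of a later one.
\end{itemize}
\end{lemma}

\paragraph{Windows.}
For $0\le k\le m-1$, the $k$th \emph{window} is
\[
W_k=[2k-1,2k+1)\cap[0,M).
\]
Let $m_1=\lfloor m/10\rfloor$. We split the machines into \emph{units}: $m_1$ pairs and $m-2m_1$ single machines.

A \emph{window assignment} gives each job an index $k$ on each unit where it has a pinned operation. The indices of one job must be distinct, and so must the indices on one unit. We require $m_1\le k<m-m_1$ for a rigid job on a single machine, and $0\le k<m_1$ in all other cases. In those other cases the job \emph{reserves} both $W_k$ and $W_{m-1-k}$.

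On a single machine, the pinned operation of the job receives $W_k$. On a pair, the job has two possible \emph{orientations}, which specify which machine uses $W_k$ for it and which uses $W_{m-1-k}$. Under any orientations, pinned operations that share a job or a machine receive different windows.

\paragraph{Layouts.}
Fix a window assignment. A \emph{layout} of a unit consists of the orientations, if the unit is a pair, and a linear order of the cells on each of its machines.

Consider one machine in a layout. Let $F\in[M-\sqrt m,M]$ be the total length of its unpinned operations. Given a filling, we put the cells end to end, so that each has a \emph{position} $[x,y)\subseteq[0,F)$. We then insert the pinned operations as follows.

For a pinned operation $f$, let $s_f$ be the left end of its window, except that $s_f=M-p_f$ if the window is $W_{m-1}$. Let $z(t)$ be the measure of
\[
[0,t)\setminus\bigcup_f\,[s_f,s_f+p_f).
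\]
The function $z\colon[0,M]\to[0,F]$ is nondecreasing and $1$-Lipschitz, and it does not depend on the filling. It satisfies $t-\sqrt m\le z(t)\le t$, and it grows by at least $1$ across every window other than the first and the last. Insert each $f$ at the first cell boundary $x\ge z(s_f)$, keeping the pinned operations in the order of their windows, and run the machine without idle time.

The pinned operations before $f$ have total length $s_f-z(s_f)$, and cells have length at most $1$. Hence $f$ starts in $[s_f,s_f+1]$. In the first and last windows we have $z(s_f)\in\{0,F\}$, so there $f$ starts exactly at $s_f$. Thus
\begin{equation}\label{eq:pinned}
\text{every pinned operation runs inside its window.}
\end{equation}
A cell with nonempty position $[x,y)$ is preceded by exactly those $f$ with $z(s_f)\le x$. It therefore starts at the last time at which $z=x$, and $z(t)\in[x,y)$ while it runs.

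The \emph{envelope} of a cell is $[x^-,y^+)$, where $x^-$ is the minimum of $x$ and $y^+$ is the maximum of $y$ over all fillings. Both are found by sorting the lanes. If the stretch is not long, we enlarge the envelope by $0.05$ on each side. The \emph{time interval} of the cell is the set of $t\in[0,M)$ for which $z(t)$ lies in the envelope. It is a half-open interval determined by the layout, and
\begin{equation}\label{eq:cell}
\text{under every filling, every cell runs inside its time interval.}
\end{equation}

Let $X_g(t)$ be the number of cells of $g$ whose time interval contains $t$. Call a list of $N$ half-open intervals in $[0,M)$ \emph{$L$-regular} if their lengths lie in $[1/L,L]$, no point lies in more than $L$ of them, and their union can be covered by $L$ intervals of length $N$.

\begin{lemma}[Random layout]\label{lem:layout}
There is an absolute constant $L$ such that, for every window assignment and every unit, one can list in polynomial time a probability distribution on $m^{O(1)}$ layouts with the following properties. In each of these layouts, the time intervals of every stretch form an $L$-regular list. For every stretch $g$ of the unit and every $t$,
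\[
\E X_g(t)\le\frac NM\cdot
\begin{cases}
2+o(1) & \text{on a single machine,}\\
2-10^{-5} & \text{on a pair.}
\end{cases}
\]
\end{lemma}

The filling is supplied by the next lemma.

\begin{lemma}[Rounding]\label{lem:round}
Fix $\varepsilon>0$ and $L\ge1$, and let $m$ be large. Consider at most $m^4$ lanes, where lane $\ell$ has a set $J_\ell$ of $N$ jobs and an $L$-regular list $I_{\ell,1},\dots,I_{\ell,N}$. Each job also has some \emph{forbidden} intervals of length at most $2$. Suppose that
\begin{itemize}
\item[(i)] for every job $j$ and time $t$, at most $(1-\varepsilon)N$ pairs $(\ell,u)$ satisfy $j\in J_\ell$ and $t\in I_{\ell,u}$;
\item[(ii)] for every $\ell$, the jobs of $J_\ell$ have in total at most $\Lambda$ forbidden intervals within distance $1$ of $\bigcup_uI_{\ell,u}$.
\end{itemize}
Then one can find in deterministic polynomial time bijections $\varphi_\ell\colon J_\ell\to[N]$ such that, for every job $j$, the intervals $I_{\ell,\varphi_\ell(j)}$ with $j\in J_\ell$ are pairwise disjoint and avoid the forbidden intervals of $j$.
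\end{lemma}

We make all random choices deterministic by the following standard device.

\begin{lemma}[Deterministic choice]\label{lem:choice}
Suppose that each step of a process selects an outcome from an explicitly listed distribution, which may depend on the earlier outcomes. We track $Q$ efficiently computable quantities. In a step, each quantity $Y$ changes by an amount $\Delta Y$ with $|\Delta Y|\le b$. For any $0<\lambda\le1$, the outcomes can be selected deterministically, in polynomial time per step, so that after every step every $Y$ satisfies
\[
Y\le Y_0+\sum\E\Delta Y+\lambda\sum\E|\Delta Y|+\frac b\lambda\ln(2Q).
\]
Here $Y_0$ is the initial value, the sums run over the steps made so far, and each expectation is conditional on the earlier outcomes.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Normalize the instance and apply Lemma~\ref{lem:stretches}. By part (a), there are at most $\sqrt m$ rigid jobs.

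\paragraph{Choosing the windows.}
Give the $r$th rigid job the index $(a+r)\bmod m_1$ on the $a$th pair, and the index $m_1+\bigl((a+r)\bmod(m-2m_1)\bigr)$ on the $a$th single machine.

The indices of nonrigid jobs are chosen one at a time. Each is drawn uniformly from the values below $m_1$ that are not yet used by the same job or on the same unit. By Lemma~\ref{lem:stretches}(a), at least $m/20$ values are always available. For every lane and every interval $[aN,(a+1)N)$ with integer $a$ that meets $[0,M)$, track the number of windows that meet this interval and are reserved by jobs of the lane, counted once per job. A step increases this number by at most $2$. Its expected increments sum to
\[
N\cdot O(m^{7/8})\cdot O(N/m)=o(1).
\]
Lemma~\ref{lem:choice} with $\lambda=1$ keeps all these numbers at $O(\ln m)$.

\paragraph{Choosing the layouts.}
For a nonrigid job $j$, let $Y_j(t)$ be the sum of $X_g(t)$ over the stretches $g$ that contain an operation of $j$. There is at most one such stretch on each machine. Choose the layouts unit by unit from the distributions of Lemma~\ref{lem:layout}. Each unit adds at most $2L$ to $Y_j(t)$, and the expected increments sum to at most
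\[
\frac NM\Bigl(2m_1(2-10^{-5})+(m-2m_1)(2+o(1))\Bigr)=\bigl(1-10^{-6}+o(1)\bigr)N .
\]
It is enough to track the $m^{O(1)}$ times $t$ that are left ends of time intervals in the listed layouts. Lemma~\ref{lem:choice} with $\lambda=1/\ln m$ then gives layouts with $Y_j(t)\le(1-10^{-7})N$ for all $j$ and $t$.

\paragraph{Choosing the filling.}
Give each lane the time intervals of its stretch, and forbid each nonrigid job its reserved windows. We have just verified condition (i) of Lemma~\ref{lem:round} with $\varepsilon=10^{-7}$. By regularity, the $1$-neighbourhood of the intervals of a lane meets $O(1)$ intervals $[aN,(a+1)N)$. So the count in condition (ii) is $O(\ln m)\le\Lambda$. The bijections given by the lemma define a filling.

In the resulting schedule every machine finishes at time $M$. By~\eqref{eq:pinned}, the pinned operations of a job run in distinct windows. By~\eqref{eq:cell} and Lemma~\ref{lem:round}, its unpinned operations overlap neither each other nor these windows. Hence the schedule is feasible.
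\end{proof}

\section{Rounding Lemma}\label{sec:rounding}

When all lanes have the same list of disjoint intervals and nothing is forbidden, Lemma~\ref{lem:round} follows from K\H{o}nig's edge-colouring theorem. For the general case we adapt two ideas of Blikstad, Svensson, Vintan, and Wajc from online edge colouring. We treat one lane at a time by a random matching with controlled marginals~\cite{BSVW23}, and we rescale the surviving options to obtain martingales~\cite{BSVW24}. Our matchings must be perfect. For this we use the familiar fact that small codegrees give expansion~\cite{CGW89}. We also use a shifted grid, as in~\cite{HM85}.

We begin with Lemma~\ref{lem:choice}, an instance of Raghavan's method of pessimistic estimators~\cite{Rag88}.

\begin{proof}[Proof of Lemma~\ref{lem:choice}]
The potential
\[
\Phi=\sum_Y\exp\Bigl(\frac\lambda b\Bigl(Y-Y_0-\sum\E\Delta Y-\lambda\sum\E|\Delta Y|\Bigr)\Bigr)
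\]
starts at $Q$. Since $e^x\le1+x+x^2$ for $|x|\le1$ and $(\Delta Y)^2\le b|\Delta Y|$, we have
\[
\E e^{\lambda\Delta Y/b}\le\exp\Bigl(\frac\lambda b\bigl(\E\Delta Y+\lambda\E|\Delta Y|\bigr)\Bigr).
\]
So in every step some outcome does not increase $\Phi$. Evaluating $\Phi$ to inverse-polynomial accuracy is enough to maintain $\Phi\le2Q$, which gives the claim.
\end{proof}

\begin{lemma}[Perfect matchings]\label{lem:match}
Let $0<\gamma\le1/20$, and let $Z$ be an $N\times N$ matrix whose entries are $0$ or at least $1$. Suppose that all row and column sums lie in $[(1-\gamma)N,(1+\gamma)N]$, and that $\|Z\mathbf 1_B\|_2^2\le\frac9{16}N^2|B|$ for every set $B$ of at most $N/2$ columns. Then one can compute $N^2$ permutations such that a uniformly random one maps $j$ to $u$ with probability at most $(1+10\gamma+1/N)Z(j,u)/N$.
\end{lemma}

\begin{proof}
Let $Z(A,B)$ be the sum of the entries in rows $A$ and columns $B$, and let a bar denote the complement. We claim that
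\begin{equation}\label{eq:cut}
(1+10\gamma)\,Z(A,\bar B)\ge N(|A|-|B|).
\end{equation}
We may assume $|A|>|B|$.

Suppose that $|B|\le N/2$, and put $k=|A|$. By Cauchy--Schwarz, $Z(A,B)\le\frac34Nk$. The rows of $A$ sum to at least $(1-\gamma)Nk$, and the columns of $B$ sum to at most $(1+\gamma)N|B|$. Hence
\[
Z(A,\bar B)\ge Nk/5
\qquad\text{and}\qquad
Z(A,\bar B)\ge N(|A|-|B|)-2\gamma Nk .
\]
These two inequalities imply~\eqref{eq:cut}. If $|B|>N/2$, put $k=|\bar B|>|\bar A|$. Then $Z(\bar A,\bar B)\le\frac34Nk$, and the same two inequalities follow from the column sums of $\bar B$ and the row sums of $\bar A$.

By~\eqref{eq:cut} and the max-flow min-cut theorem, there is a nonnegative integer matrix with all row and column sums $N^2$ and with entries at most $\lceil(1+10\gamma)NZ(j,u)\rceil$. Decompose it into $N^2$ permutation matrices.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
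Implied constants may depend on $\varepsilon$ and $L$. By regularity, an interval of length $d$ meets $O(d+1)$ intervals of any one lane.

\paragraph{Slots.}
Fix a job $j$, and call the intervals $I_{\ell,u}$ with $j\in J_\ell$ its \emph{candidates}. By (i) and the lower bound on their lengths, $O(N)$ candidates meet any unit interval. So we can choose a set of marks that contains all integers, has $O(1)$ points per unit interval, and leaves at most $\varepsilon N/2$ candidate endpoints strictly between any two consecutive marks.

Round each candidate $I_{\ell,u}$ outwards to the nearest marks. The resulting half-open interval $w(j,\ell,u)$ is a \emph{slot} of $j$. Slots of different jobs are regarded as different. Let $Ny_w$ be the number of candidates rounded to the slot $w$. Only $O(1)$ of them come from any one lane.

Rounding adds a point to a candidate only if the candidate has an endpoint in the same gap between marks. Thus $\sum_{w\ni t}y_w\le1-\varepsilon/2$, where the sum is over slots of $j$. Each point lies in $O(1)$ slots of $j$. Hence, for some constant $\beta\in(0,1)$, the numbers $x_w=y_w+2\beta$ satisfy
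\begin{equation}\label{eq:depth}
\sum_{w\ni t}x_w\le1\qquad\text{for all }t .
\end{equation}

\paragraph{Opening steps.}
For each job $j$, choose $\theta_j\in\{0,\dots,\Lambda-1\}$ uniformly and cut the time axis into segments at the points of $\theta_j+\Lambda\mathbb Z$. A slot of $j$ is \emph{eligible} if it lies in one segment and avoids the forbidden intervals of $j$. In each segment, independently, \emph{open} a random family of pairwise disjoint eligible slots that contains each eligible $w$ with probability $x_w$. Each shift and each segment counts as one step.

To obtain such a family, go through the slots in order of left endpoints. Give $w$ a subset of $[0,1)$ of measure $x_w$, using the leftmost points not given to an earlier slot that meets $w$. All those earlier slots contain the left endpoint of $w$, so there is room by~\eqref{eq:depth}. Now open the slots whose subsets contain a uniformly random point. Each slot creates at most one new breakpoint in $[0,1)$, so this distribution can be listed explicitly.

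Set $Z_w=1/x_w$ if $w$ is open and $Z_w=0$ otherwise.

\paragraph{Matching steps.}
Next we process the lanes one by one. For a lane $\ell$, let $Z_\ell(j,u)=Z_{w(j,\ell,u)}$. We show below that Lemma~\ref{lem:match} applies to this matrix with $\gamma=o(1)$. Draw $\varphi_\ell$ from the resulting distribution, and say that $j$ \emph{uses} the slot $w(j,\ell,\varphi_\ell(j))$.

If $k_w$ candidates from this lane were rounded to $w$, then $w$ is used with probability
\[
\pi_w\le(1+\beta)k_wZ_w/N .
\]
Set $Z_w$ to $0$ if $w$ is used, and to $Z_w/(1-\pi_w)$ otherwise. For an open slot that remains unused, $1/Z_w$ decreases by $\pi_w/Z_w\le(1+\beta)k_w/N$. Summing over the lanes, $1/Z_w$ stays at least $x_w-(1+\beta)y_w\ge\beta$. By induction, therefore,
\begin{equation}\label{eq:Z}
Z_w\in\{0\}\cup[1,1/\beta],\qquad \pi_w=O(1/N),\qquad\sum_{\text{steps}}\pi_w=O(1).
\end{equation}
Only open slots are used, and each at most once. The open slots of a job are disjoint and avoid its forbidden intervals. So the lemma follows if all matching steps can be carried out.

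\paragraph{Tracked quantities.}
For every lane $\ell$ we track the row sums and the column sums of $Z_\ell$, together with their negatives. We also track the codegrees
\[
d_{uv}=\sum_{j\in J_\ell}Z_\ell(j,u)Z_\ell(j,v)
\]
for which $I_{\ell,u}$ and $I_{\ell,v}$ are at distance at least $\Lambda$. During the opening steps, each quantity is replaced by the conditional expectation of its value at the end of those steps. Each quantity is a sum of $N$ bounded terms.

For every value of $\theta_j$, only $O(\Lambda)$ entries of row $j$ have ineligible slots. Indeed, $O(N/\Lambda)=O(\Lambda)$ segment ends lie near the intervals of the lane, and (ii) bounds the effect of the forbidden intervals. In a column, each slot crosses a segment end with probability $O(1/\Lambda)$, and at most $\Lambda$ slots meet forbidden intervals. Thus row and column sums start in $[N-O(\Lambda),N]$. The two slots in a term of a tracked $d_{uv}$ never lie in one segment, so they are independent given $\theta_j$. Hence $d_{uv}$ starts at a value at most $N$.

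In an opening step, $\E\Delta Y=0$. A column sum or codegree changes in at most one term. A row sum changes by $O(\Lambda)$, both for a shift and for a segment. Each term changes in at most three opening steps, so these steps contribute $O(N)$ to $\sum\E|\Delta Y|$.

In a matching step, every $Z_w$ keeps its expectation. Two different slots $w,w'$ of one job are not both used in the step, so the expectation of $Z_wZ_{w'}$ is multiplied by
\[
\frac{1-\pi_w-\pi_{w'}}{(1-\pi_w)(1-\pi_{w'})}\le1 .
\]
Thus $\E\Delta Y\le0$ for all tracked quantities.

Only $O(1)$ terms of a quantity have a slot that is used in a given matching step. For a row, this holds because the job uses at most one slot. For a column or codegree, a used slot that contains $I_{\ell,u}$ also contains the interval given to its job in this step, and the current lane has only $O(1)$ intervals that close to $I_{\ell,u}$. By~\eqref{eq:Z}, every other term changes by $O(1/N)$, so $|\Delta Y|=O(1)$. The expected absolute change of a term is $O(\pi_w)$ or $O(\pi_w+\pi_{w'})$. By~\eqref{eq:Z} again, the matching steps contribute $O(N)$ to $\sum\E|\Delta Y|$.

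We run the whole process using Lemma~\ref{lem:choice} with $b=O(\Lambda)$ and $\lambda=(\ln m)^{-1/2}$. The error is $O(\lambda N+\Lambda\ln m/\lambda)=o(N)$. So there is $\gamma=o(1)$ such that, before each matching step, all row and column sums lie within $\gamma N$ of $N$ and all tracked codegrees are at most $(1+\gamma)N$. For each $u$, only $O(\Lambda)$ codegrees $d_{uv}$ are not tracked, and each is $O(N)$. Therefore, for $|B|\le N/2$,
\[
\|Z_\ell\mathbf 1_B\|_2^2=\sum_{u,v\in B}d_{uv}\le(1+\gamma)N|B|^2+O(\Lambda N)|B|\le\tfrac9{16}N^2|B| .
\]
So Lemma~\ref{lem:match} applies at every matching step. All $\pi_w$ are multiples of $N^{-2}$, so the numbers in the process have polynomial bit length.
\end{proof}

\section{Stretches and Layouts}\label{sec:layouts}

It remains to prove Lemmas~\ref{lem:stretches} and~\ref{lem:layout}.

\begin{proof}[Proof of Lemma~\ref{lem:stretches}]
Let $\tau=1/(1000N)$. We divide the operations of each machine into $O(N^2)$ classes.
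\begin{itemize}
\item Each pivot is a class by itself.
\item The other long operations are divided by length into at most $100N$ ranges of width at most $D/(100N)$. These classes have \emph{modulus} $N$.
\item The operations with lengths in $(\tau,0.9]$ are divided into ranges of width at most $\tau^2$. If the longest operation of such a \emph{medium} class has length $q$, its modulus is $kN$, where $k=\lfloor0.9/q\rfloor\le1/\tau$.
\item The operations of length at most $\tau$ form one class, of modulus $N$.
\end{itemize}

\paragraph{Pinning.}
Initially no job is rigid. Call a class \emph{thin} if it has fewer than $m^{1/4}$ operations of nonrigid jobs. While some nonrigid job has at least $m^{7/8}$ operations in thin classes, declare it rigid and charge these operations to their classes. There are $O(mN^2)$ classes, and each is charged fewer than $m^{1/4}$ times. So we end with $O(m^{3/8}N^2)$ rigid jobs. Pin their operations and all operations of thin classes. This includes the pivots.

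In each remaining class, pin as few further operations as are needed to make the number of unpinned ones divisible by the modulus. This takes $O(N^2)$ operations per class and $O(mN^4)$ in total. At any moment, only $O(m^{1/8}N^4)$ jobs have received $m^{7/8}$ or more of these further pins. The class is not thin, so we can always avoid those jobs. Each machine now has $O(m^{3/8}N^2)\le\sqrt m$ pinned operations, and (a) holds.

\paragraph{Forming stretches.}
Sort the unpinned operations of each class and cut the list into consecutive lanes. Each lane of long operations is a long stretch. Its spread is at most $D/100\le10^{-3}$, and (c) holds.

In a medium class, group the lanes $k$ at a time. The spread is at most $Nk\tau^2\le10^{-3}$. Cell lengths lie in $[kq-\tau,kq]\subseteq[0.4,0.9]$, since $kq\ge0.45$.

In the last class, the differences $\max-\min$ of all lanes sum to at most $\tau$, so any group of lanes has spread at most $10^{-3}$. Add lanes to a group until their minima sum to at least $0.4$, and then start a new group. Cells have length at most $0.4+2\tau$. The completed groups are short stretches. The incomplete group, if there is one, is residual.
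\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:layout}]
We give every cell of a stretch $g$ the \emph{nominal length} $h_g$. On each machine the nominal lengths sum to $F$.

\paragraph{The distribution on a single machine.}
Choose a uniformly random nonresidual stretch and call it the \emph{host}. Its cells form a \emph{block}, in which they alternate with the residual cells if there are any. This block has nominal length at most $1.5N$. Each of the other stretches is called \emph{ordinary}, and its cells form a block of their own.

Arrange the blocks around a circle. Let $\mu$ be the distribution on cells that is proportional to nominal length. Choose a cell $\kappa$, the \emph{cut}, according to $\mu$, and list the cells around the circle starting from $\kappa$.

\paragraph{The distribution on a pair.}
At most four jobs own a pivot of the pair. Orient them by independent fair coins, and give all other jobs a fixed orientation. The remaining choices are made independently on the two machines. Choose the host and form the blocks as above. Given the host, the machine is of one of two types.

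It is of \emph{short type} if its ordinary short stretches have total length at least $F/1000$. In this case arrange the blocks around a circle in any order, let $\Omega$ be the set of cells of the ordinary short stretches, and put $\alpha=10^{-5}$.

Otherwise it is of \emph{long type}. Then the number $S$ of ordinary long stretches satisfies
\[
0.998F\le SN\le F/0.9 .
\]
Let $\mathcal A$ and $\mathcal C$ consist of the first and the last $\lceil S/10\rceil$ of them in the order of Lemma~\ref{lem:stretches}(c). Let $a$ be the largest operation length in $\mathcal A$, and let $c\ge a$ be the smallest in $\mathcal C$. An ordinary long stretch outside $\mathcal A\cup\mathcal C$ is \emph{central} if its spread is at most $(c-a)/10$. The spreads of the ordinary long stretches outside $\mathcal A\cup\mathcal C$ sum to at most $N(c-a)$, so all but at most $10N$ of them are central. Hence the noncentral blocks, including the short blocks and the host block, have total nominal length at most
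\[
2\lceil S/10\rceil N+10N^2+F/1000+1.5N<F/4 .
\]
Arrange the circle so that these blocks form one arc $\Gamma$. Let $\Omega$ be the set of cells that begin at nominal distance between $F/4$ and $F/2$ before the beginning of $\Gamma$, and put $\alpha=1/200$. The cells of $\Omega$ belong to central stretches, and $\mu(\Omega)\ge1/5$. A cut in $\Omega$ places $\Gamma$ nominally inside $[F/4,3F/4]$.

For both types, draw $\kappa$ from $\mu$ with probability $1-\alpha$, and from $\mu$ conditioned on $\Omega$ with probability $\alpha$. Thus
\begin{equation}\label{eq:tilt}
\Pr(\kappa)=(1-\alpha)\mu(\kappa)\ \text{ for }\kappa\notin\Omega,
\qquad
\Pr(\kappa)\le1.02\,\mu(\kappa)\ \text{ for }\kappa\in\Omega .
\end{equation}
List the cells starting from $\kappa$.

For the long type only, we finally choose two ordinary long stretches, uniformly and independently of each other and of $\kappa$. The first cell in the block of the first stretch is moved to the front of the list and called the \emph{head}. The last cell in the block of the second is moved to the back and called the \emph{tail}. All other cells are \emph{unmoved}. In total there are $m^{O(1)}$ outcomes.

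\paragraph{Regularity.}
Consider a boundary between consecutive cells of a layout. Let $b^-$ and $b^+$ be its smallest and largest positions over all fillings. Its nominal position is the average over fillings, so it lies between them. Moreover,
\begin{equation}\label{eq:range}
b^+-b^-\le\sum\{\sigma_g: g\text{ has cells on both sides of the boundary}\}.
\end{equation}
Such a stretch lies in the block of the boundary, of the cut, of the head, or of the tail. So $b^+-b^-<0.01$, and an envelope extends at most $0.06$ beyond the nominal position of its cell on each side.

Nonresidual cells have nominal length at least $0.4$, and any two residual cells are separated by one of them. Hence a point lies in the envelopes of at most two cells of any stretch, and of at most one residual cell. Every envelope has length at most $1.2$ and meets $[0,F)$ in length at least $0.05$. The unmoved cells of a stretch lie in at most two intervals of length $O(N)$. By the properties of $z$, the preimage of an interval of length $d$ in $[0,F)$ has length between $d$ and $2d+O(1)$. This gives $L$-regularity for an absolute constant $L$.

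\paragraph{A first bound.}
Fix $g$ and $t$, and condition on the host. Let $X'\le2$ be the number of unmoved cells of $g$ whose envelope contains $z(t)$. The head and the tail shift the other cells by $O(1)$, and the coins change $z(t)$ by $O(1)$. So the cuts for which $X'>0$ is possible lie in an arc $\mathcal K$ of the circle with
\[
\mu(\mathcal K)\le\frac{H+O(1)}F,
\]
where $H$ is the nominal length of the block of $g$. For ordinary $g$ we have $H=Nh_g\le N$.

If $g$ is the host, this gives $\E X_g(t)=O(N/M)$. There are at least $F/N-1$ possible hosts, so this case contributes $o(N/M)$ to the unconditional expectation. If $g$ is residual, then $X'\le1$ and $\E X_g(t)\le(1.53+o(1))N/M$. If $g$ is an ordinary stretch of a single machine, then $\E X_g(t)\le(2+o(1))N/M$. This settles single machines.

On a pair, suppose that $g$ is ordinary and is either short, or has $h_g\le0.95$ on a machine of short type. Then it has no moved cells, and~\eqref{eq:tilt} gives $\E X_g(t)\le(1.938+o(1))N/M$.

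In the remaining cases $g$ is an ordinary long stretch on a pair. We show below that
\begin{equation}\label{eq:gain}
\sum_{\kappa\in\mathcal K\cap\Omega}\mu(\kappa)\,\E[X'\mid\kappa]\le1.9\,\mu(\mathcal K\cap\Omega).
\end{equation}
Together with~\eqref{eq:tilt}, this yields
\begin{equation}\label{eq:unmoved}
\E X'\le\max\{2(1-\alpha),\,1.938\}\,\mu(\mathcal K)\le\bigl(2-2\cdot10^{-5}+o(1)\bigr)\frac NM .
\end{equation}
The envelopes of $g$ are not enlarged. Therefore $X'=2$ only if
\begin{equation}\label{eq:double}
b^-\le z(t)<b^+\quad\text{for a boundary between two unmoved cells of }g .
\end{equation}

\paragraph{Case 1: short type and $h_g>0.95$.}
Fix the coins. Since $N$ is even, we can split each ordinary short stretch into pairs of consecutive cells. Enlarge $\mathcal K$ by at most two cells so that it splits no pair. Passing from the first cut of a pair to the second shifts all nominal positions in $g$ by some $h\in[0.4,0.9]$. The nominal boundaries inside $g$ are spaced $h_g$ apart. If~\eqref{eq:double} held for both cuts, then $h$ would be within $0.02$ of a multiple of $h_g$, which is false. So $X'$ averages at most $1.5$ over each pair. This proves~\eqref{eq:gain}.

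\paragraph{Case 2: long type and $g$ is not central.}
Fix $\kappa\in\Omega$, the head, and the tail. Since $g$ lies in $\Gamma$, we have $X'=0$ unless $t\in[M/5,4M/5]$. Let $t$ be in this range.

One pivot $f$ of the machine satisfies $|p_f-h_g|\ge D/2$. Fix all coins except that of the job of $f$. One of the two possible windows of $f$ lies before $t$ and the other after $t$. So the two resulting values of $z(t)$ differ by exactly $p_f$, while the envelopes do not change.

For a boundary inside $g$, the sum in~\eqref{eq:range} has at most four terms, all from long stretches. So $b^+-b^-\le0.04D$. If~\eqref{eq:double} held for both values of the coin, then
\[
|p_f-kh_g|\le0.08D
\]
for some integer $k$. As $p_f,h_g\in(0.9,1]$, we must have $k=1$, and hence $D=0$. But then $b^-=b^+$, and~\eqref{eq:double} is impossible. Thus $\E[X'\mid\kappa]\le1.5$, which proves~\eqref{eq:gain}.

\paragraph{Case 3: long type and $g$ is central.}
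Fix $\kappa\in\Omega$ and the coins. The arc $\Gamma$ has nominal length at least $F/10$. So, over all choices of head and tail, the cells counted by $X'$ lie on the same side of $\Gamma$.

Suppose first that they lie before $\Gamma$, and fix the tail. For all heads from $\mathcal A\cup\mathcal C$, the list of unmoved cells before $\Gamma$ is the same, and all these cells belong to central stretches. In any filling, the $k$th boundary between cells of $g$ in this list has position
\[
p+\xi+kh_g+e,\qquad |e|\le0.3(c-a).
\]
Here $p\in(0.9,1]$ is the length of the head, and $\xi$ depends neither on $k$, nor on the head, nor on the filling. The error $e$ comes from at most three central stretches: $g$, that of the cut, and possibly that of the tail.

Suppose that~\eqref{eq:double} holds for a head from $\mathcal A$ at boundary $k$, and for a head from $\mathcal C$ at boundary $k'$. Then $|k-k'|h_g\le0.1+0.06$, so $k=k'$. We have $p\le a$ for the first head and $p\ge c$ for the second. Therefore
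\[
c-0.3(c-a)\le z(t)-\xi-kh_g<a+0.3(c-a),
\]
which contradicts $c\ge a$. So $X'\le1$ either for all heads from $\mathcal A$ or for all heads from $\mathcal C$. Each of these events has probability at least $0.1$, and hence $\E[X'\mid\kappa]\le1.9$.

If the cells lie after $\Gamma$, fix the head instead and vary the tail over $\mathcal A\cup\mathcal C$. Counted from the back, the boundaries have positions $F-(p+\xi+kh_g+e)$, where $p$ is now the length of the tail. The same comparison applies. This proves~\eqref{eq:gain}.

\paragraph{The head and the tail.}
It remains to count the moved cells of $g$ on a machine of long type. Let $q$ be the largest operation length in $g$. A head from $g$ has envelope $[0,q)$, and a tail from $g$ has envelope $[F-q,F)$. If $t\in[M/5,4M/5]$, then $X_g(t)=X'$ and~\eqref{eq:unmoved} suffices.

For other $t$, the proof of~\eqref{eq:unmoved} did not use the randomness of the coins, so we may fix them. If $q\le z(t)<F-q$, then again $X_g(t)=X'$.

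Suppose that $z(t)<q$. The head belongs to $g$ with probability $1/S\le1.003N/F$. The second unmoved cell of $g$ cannot start before position $1.8$, so $X'\le1$. Now let $\kappa\in\Omega$. If $g$ is not central, then $X'=0$. If $g$ is central, then $X'=0$ for every head from $\mathcal C$, since such a head has length at least $c\ge q$. In both cases $\E[X'\mid\kappa]\le0.9$. By~\eqref{eq:tilt} with $\alpha=1/200$,
\[
\E X_g(t)\le\bigl(1.003+\max\{0.995,\ 1.02\cdot0.9\}+o(1)\bigr)\frac NM=(1.998+o(1))\frac NM .
\]
The case $z(t)\ge F-q$ is the same, with the tail in place of the head.

Averaging over the host, every stretch on a pair satisfies $\E X_g(t)\le(2-10^{-5})N/M$ when $m$ is large.
\end{proof}

\section*{Statement of AI usage}
The proofs and the text were produced by Claude, an AI system. They have not been refereed or formally verified.

\end{document}
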